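\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\iv}[1]{\llbracket #1\rrbracket}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wh}{\widehat}

\title{The growth of the M\"obius function on\\ substitution-closed permutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all substitution-closed permutation classes according to the growth of the principal M\"obius function. The function is bounded if and only if the class consists of separable permutations. It is polynomially bounded if and only if the class has finitely many simple permutations and none of length five. In every other case it grows at least exponentially.

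When the longest simple permutation has length four, the largest absolute value attained up to length $n\ge4$ is exactly $3\cdot2^{\lfloor\log_6(n/4)\rfloor}$. This answers both parts of a question of Marchant. We also find inflations of parallel alternations whose M\"obius values are, up to sign, the Catalan numbers.
\end{abstract}

\section{Introduction}

Wilf~\cite{Wilf} proposed the study of the M\"obius function $\mu[\sigma,\pi]$ of the permutation pattern poset, and Sagan and Vatter~\cite{SV} computed it for layered permutations. We are concerned with the principal M\"obius function $\mu[\pi]=\mu[1,\pi]$, and with
\[
M_\cC(n)=\max\{|\mu[\pi]| : \pi\in\cC,\ 1\le|\pi|\le n\},
\]
where $\cC$ is a permutation class.

Burstein, Jel\'inek, Jel\'inkov\'a and Steingr\'imsson~\cite{BJJS} proved that $|\mu[\pi]|\le1$ for separable $\pi$, and their Question~27 asks for the classes on which $\mu[\pi]$ is bounded. Smith~\cite{Smith} found quadratic growth, and Jel\'inek, Kantor, Kyn\v{c}l and Tancer~\cite{JKKT} found growth of degree seven. Problem~4.4 of the latter paper asks whether finitely many simple permutations force boundedness. Marchant~\cite{Balloon} showed that they do not: repeated inflation of $25314$ already gives exponential growth. He then asked~\cite[Chapter 6]{Thesis} whether $\mu[\pi]$ is bounded when the only simple permutation of length greater than two is $2413$, and when the only ones are $2413$ and $3142$.

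A class that is defined by prescribing its simple permutations, with no further restriction, is a \emph{substitution-closed} class. We show that these classes fall into three types, and we identify the type of each one.

\begin{theorem}\label{thm:main}
Let $\cC$ be a substitution-closed class that contains the permutation $1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\cC$ has no simple permutation of length four or more, then $M_\cC(n)=1$.
\item If $\cC$ has a longest simple permutation, of length $m\ge4$, and has no simple permutation of length five, then
\[
\tfrac12\,n^{\log_62}\le M_\cC(n)\le n^{3m+13}.
\]
\item If $\cC$ has a simple permutation of length five, or has infinitely many simple permutations, then $M_\cC(n)\ge2^{n/4-4}$.
\end{enumerate}
\end{theorem}

For the classes in Marchant's question we have an exact answer. The function is unbounded, but it grows more slowly than $\sqrt n$.

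\begin{theorem}\label{thm:four}
Let $\cC$ be a substitution-closed class whose longest simple permutation has length four. Then $M_\cC(n)=3\cdot2^{\lfloor\log_6(n/4)\rfloor}$ for all $n\ge4$.
\end{theorem}

The simple permutations of length four or more in case~(b) are the symmetries of the parallel alternations $\nu_k=2,4,\dots,2k,1,3,\dots,2k-1$. Any finite set of them gives polynomial growth. The next result shows why an infinite set does not.

\begin{theorem}\label{thm:catalan}
Let $k\ge2$, and let $\pi$ be obtained from $\nu_k$ by inflating every point except the lowest and the highest by $21$. Then $|\pi|=4k-2$ and
\[
\mu[\pi]=-\frac1{k-1}\binom{2k-4}{k-2}.
\]
\end{theorem}

Our method is to regard the blocks of an inflation as variables, and to apply M\"obius inversion in each variable separately. This is in the spirit of the inversion formula used in~\cite{Zeros,JKKT}. The inversion is explicit when the patterns sought in each block are nested, a property that Marchant~\cite[Chapter 7]{Thesis} exploited for a single block. We also use the grouping of decomposable permutations into families, due to Brignall and Marchant~\cite{BM}.

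Section~\ref{sec:defs} contains definitions and the known results that we need. In Section~\ref{sec:2413} we evaluate the M\"obius function of an arbitrary inflation of $2413$, and prove Theorem~\ref{thm:four}. Section~\ref{sec:alt} treats longer parallel alternations and gives the polynomial upper bound. The exponential constructions are in Section~\ref{sec:growth}, where we complete the proof of Theorem~\ref{thm:main}. Section~\ref{sec:end} describes what remains open.

\section{Definitions, notation and known results}\label{sec:defs}

We write $\sigma\le\pi$ if $\pi$ contains $\sigma$ as a pattern, and $\epsilon$ for the empty permutation. The value of $\iv P$ is $1$ if the statement $P$ holds, and $0$ if not. A \emph{class} is a set of permutations closed under taking patterns. The \emph{inflation} $\sigma[\alpha_1,\dots,\alpha_m]$ replaces the points of $\sigma$ by interval copies of the \emph{blocks} $\alpha_i$. A class is \emph{substitution-closed} if it contains $\sigma[\alpha_1,\dots,\alpha_m]$ whenever it contains $\sigma$ and all the blocks. The eight symmetries of the square preserve $\mu$.

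A permutation is \emph{simple} if all its intervals are trivial. It is \emph{strongly indecomposable} if it has length at least four and is neither a direct sum nor a skew sum. Such a permutation is an inflation of a unique simple permutation of length at least four, and its blocks are unique~\cite{AA}.

Let $\theta\ne1$ be sum-indecomposable. For $k\ge1$ and $a,b\in\{0,1\}$ we put
\[
\theta^k_{ab}=1^a\oplus\underbrace{\theta\oplus\dots\oplus\theta}_{k}\oplus1^b,
\]
where $1^0=\epsilon$. These are the \emph{sum-powers} with \emph{base} $\theta$; they include $\theta$ itself. \emph{Skew-powers} of a skew-indecomposable base are defined in the same way.

\begin{fact}[{\cite[Propositions 1 and 2]{BJJS}; see also~\cite{BM}}]\label{fact:sum}
We have $\mu[\theta^k_{ab}]=(-1)^{a+b}\mu[\theta]$ and $\mu[12]=-1$. Every other sum-decomposable permutation $\pi$ has $\mu[\pi]=0$. The symmetric statement holds for skew sums.
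\end{fact}

If $\mu[\pi]\ne0$, then by passing repeatedly to the base, and from $12$ or $21$ to $1$, we reach $1$ or a strongly indecomposable permutation. We call this the \emph{core} of $\pi$. It has the same M\"obius value as $\pi$, up to sign, and it contains every strongly indecomposable pattern of $\pi$.

Let $K^{ab}_\theta(\sigma)$ be the number of $k\ge1$ with $\theta^k_{ab}\le\sigma$. We omit $\theta$ when it is clear. For non-empty $\sigma$ and $\tau$,
\begin{equation}\label{eq:split}
K^{ab}(\sigma\oplus\tau)=K^{a0}(\sigma)+K^{0b}(\tau).
\end{equation}

\begin{fact}[Schmerl and Trotter~\cite{ST}]\label{fact:ST}
A simple permutation of length $n\ge7$ contains a simple permutation of length $n-2$. A simple permutation of length $n\ge4$ that is not a symmetry of any $\nu_k$ contains a simple permutation of length $n-1$.
\end{fact}

Let $F$ be a function of $m$ permutations. Its \emph{transform} is
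\[
\wh F(\alpha_1,\dots,\alpha_m)=\sum_{\beta_1\le\alpha_1}\cdots\sum_{\beta_m\le\alpha_m}F(\beta_1,\dots,\beta_m)\prod_{i=1}^m\mu[\beta_i,\alpha_i].
\]
The $\alpha_i$ are always non-empty. We will say in each setting whether the $\beta_i$ may be empty. Since $\sum_{\gamma\le\beta\le\alpha}\mu[\beta,\alpha]=\iv{\gamma=\alpha}$,
\begin{equation}\label{eq:delta}
\text{the transform of }\prod_i\iv{\gamma_i\le\beta_i}\text{ is }\prod_i\iv{\gamma_i=\alpha_i}.
\end{equation}
A constant factor is covered by taking $\gamma_i$ to be the least permitted value of $\beta_i$. In particular, if empty values are permitted and $F$ does not depend on some $\beta_i$, then $\wh F=0$.

\section{The principal M\"obius function of inflations of 2413}\label{sec:2413}

In this section all variables are non-empty, and $\pi=2413[A,B,C,D]$, with no restriction on the blocks. A clockwise quarter-turn fixes $2413$, moves the blocks around the cycle $A,B,D,C$, and exchanges sums with skew sums.

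Fix a sum-indecomposable $\theta\ne1$. We define the following functions of the pair $(A,C)$, where $t\ge1$:
\begin{align*}
G_t&=\iv{K^{00}(C)-K^{00}(A)\ge t}-\iv{K^{10}(C)-K^{10}(A)\ge t},\\
U&=\iv{\theta\not\le A}\iv{\theta\not\le C},\qquad
R=U\cdot\iv{\theta\le A\ominus C},\qquad H=G_1+U.
\end{align*}
Let $G$ be the vector $(G_1,G_2,\dots)$. We write $E_1,E_2,\dots$ for the unit vectors, and set $E_0=0$.

\begin{lemma}\label{lem:table}
The non-zero values of the transforms of $G$, $H$ and $R$ at $(A,C)$ are as follows.
\begin{align*}
\wh G&=\begin{cases}
(-1)^aE_k&\text{if $A=1$ and $C=\theta^k_{a0}$,}\\
(-1)^a(E_s-E_{s+1})&\text{if $A=\theta^k_{a0}$ and $C=\theta^{k+s}_{a0}$, with $s\ge0$;}
\end{cases}\\
\wh H&=\begin{cases}
1&\text{if $(A,C)=(1,1)$,}\\
-1&\text{if $(A,C)=(\theta,1)$ or $(1,1\oplus\theta)$,}\\
(-1)^a&\text{if $A=\theta^k_{a0}$ and $C=A\oplus\theta$,}\\
-(-1)^a&\text{if $A=C=\theta^k_{a0}\ne\theta$;}
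\end{cases}\\
\wh R&=\begin{cases}
1&\text{if $A\ominus C=\theta$ or $A=C=\theta$,}\\
-1&\text{if $A=\theta_1\ominus\dots\ominus\theta_j$ and $C=\theta_j\ominus\dots\ominus\theta_\ell$ for some $j$.}
\end{cases}
\end{align*}
In the last formula $\theta=\theta_1\ominus\dots\ominus\theta_\ell$ is the finest skew decomposition and $\ell\ge2$; if $\ell=1$, then $R=0$. Further, summing over all $\theta$,
\begin{equation}\label{eq:rho}
\sum_\theta\mu[\theta]\wh R=\mu[A]\bigl(\iv{A=C}-\iv{C=1}\bigr)-\mu[C]\iv{A=1}.
\end{equation}
\end{lemma}

\begin{proof}
Number the members of the chain $1<\theta<1\oplus\theta<\theta\oplus\theta<\cdots$ by $1,2,3,\dots$. If the last members contained in $A$ and $C$ have numbers $i$ and $j$, then $G_t=(-1)^j\iv{j-i=2t-1}$. By~\eqref{eq:delta}, $\wh G$ vanishes unless $A$ and $C$ belong to the chain. There it is the backward difference of $G$ in both $i$ and $j$, with terms of index $0$ omitted. This gives $\wh G$. Adding $\wh U=(\iv{A=1}-\iv{A=\theta})(\iv{C=1}-\iv{C=\theta})$ to $\wh G_1$ gives $\wh H$.

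Write $\theta_{\le j}=\theta_1\ominus\dots\ominus\theta_j$, and similarly $\theta_{>j}$ and $\theta_{\ge j}$. The values of $j$ with $\theta_{\le j}\le A$ and $\theta_{>j}\le C$ are consecutive, so
\[
\iv{\theta\le A\ominus C}=\sum_{j=0}^\ell\iv{\theta_{\le j}\le A}\iv{\theta_{>j}\le C}-\sum_{j=1}^\ell\iv{\theta_{\le j}\le A}\iv{\theta_{\ge j}\le C}.
\]
We obtain $\wh R$ by substituting this into
\[
R=\iv{\theta\le A\ominus C}-\iv{\theta\le A}-\iv{\theta\le C}+\iv{\theta\le A}\iv{\theta\le C}.
\]
This expression vanishes for every $\theta$ that is not skew-decomposable. We may therefore multiply it by $\mu[\theta]$ and sum over all permutations. The first term sums to zero, and transforming the other three gives~\eqref{eq:rho}.
\end{proof}

A half-turn gives corresponding functions $G',U',R',H'$ of the pair $(D,B)$, in which $\theta^k_{0b}$ takes the place of $\theta^k_{a0}$. We set
\[
S_1=\sum_\theta\mu[\theta]\langle\wh G,\wh{G'}\rangle,\qquad
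S_2=\sum_\theta\mu[\theta]\wh R\,\wh{H'},\qquad
S_3=\sum_\theta\mu[\theta]\wh H\,\wh{R'}.
\]
A quarter-turn gives sums $S_1^*,S_2^*,S_3^*$ over the skew-indecomposable permutations $\phi\ne1$. In these, $\oplus$ and $\ominus$ are exchanged, and the pairs $(A,C)$ and $(D,B)$ are replaced by $(B,A)$ and $(C,D)$.

We need two more terms. Let $\Omega=(-1)^{r-1}\mu[X]$ if $r\ge1$ of the blocks equal some $X\ne1$ and the others equal $1$. Let $T=(-1)^{r-1}\mu[X]$ if $r\ge1$ of the blocks equal some inflation $X$ of $2413$, and each of the others equals the corresponding block of $X$. When these conditions fail, the terms are zero.

\begin{proposition}\label{prop:formula}
We have
\[
\mu[\pi]=\iv{\pi=2413}+\Omega+T+S_1+S_2+S_3+S_1^*+S_2^*+S_3^*.
\]
\end{proposition}

\begin{proof}
We expand the identity $\sum_{1\le\lambda\le\pi}\mu[\lambda]=0$. The patterns $1$, $12$ and $21$ contribute $-1$ in total. Let $O_\lambda=\iv{\lambda\text{ is contained in a block}}$. If $\lambda$ is strongly indecomposable, then $\iv{\lambda\le\pi}=O_\lambda+V_\lambda$. Here $V_\lambda=0$ unless $\lambda=2413[\lambda_A,\lambda_B,\lambda_C,\lambda_D]$, in which case
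\[
V_\lambda=\prod_{X=A,B,C,D}\bigl(\iv{\lambda_X\le X}-\iv{\lambda\le X}\bigr).
\]

A sum-decomposable permutation is contained in $\pi$ exactly when it is contained in $(A\ominus C)\oplus D$ or in $A\oplus(B\ominus D)$. By~\eqref{eq:split}, the number of $k\ge1$ for which $\theta^k_{ab}$ is contained in one of these two is
\[
N_{ab}=K^{a0}(A)+K^{0b}(D)+\max(p_a,q_b),
\]
where $p_a=K^{a0}(A\ominus C)-K^{a0}(A)$ and $q_b=K^{0b}(B\ominus D)-K^{0b}(D)$. Every sum-power other than $\theta$ is skew-indecomposable, so
\[
\iv{p_0\ge t}-\iv{p_1\ge t}=G_t+\iv{t=1}R,
\]
and similarly for $q$. Now $\max(p,q)=p+q-\sum_{t\ge1}\iv{p\ge t}\iv{q\ge t}$, and hence
\[
\sum_{a,b}(-1)^{a+b}N_{ab}=-\langle G+RE_1,\ G'+R'E_1\rangle.
\]
The permutation $\theta$ itself has been counted $1-(U-R)(U'-R')$ times, and $1-UU'=O_\theta$. Removing it, we find that the sum-decomposable powers of $\theta$ contribute
\[
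-\mu[\theta]\bigl(O_\theta+\langle G,G'\rangle+RH'+HR'\bigr).
\]
Skew-decomposable permutations give the rotated expression.

The terms involving $O$ add up to $-\sum_{\lambda\ne1}\mu[\lambda]O_\lambda$, whose transform is $-\Omega$ by~\eqref{eq:delta}. The transform of $\sum_\lambda\mu[\lambda]V_\lambda$ is $\mu[\pi]-T$, and that of the constant $-1$ is $-\iv{\pi=2413}$. Transforming the whole identity gives the result.
\end{proof}

Almost all of these terms cancel, as we now show.

\begin{proposition}\label{prop:double}
Suppose that, after a rotation if necessary,
\begin{equation}\label{eq:double}
\pi=2413\bigl[\theta^k_{a0},\ \theta^{l+s}_{0b},\ \theta^{k+s}_{a0},\ \theta^l_{0b}\bigr]\qquad\text{with } k,l,s\ge1.
\end{equation}
Then $\mu[\pi]=2(-1)^{a+b}\mu[\theta]$. We also have $\mu[2413]=-3$, and $\mu[\pi]=2$ for the rotations of $32514$. For every other inflation $\pi$ of $2413$, either $\mu[\pi]=0$ or $\mu[\pi]=\pm\mu[\lambda]$ for some $\lambda<\pi$.
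\end{proposition}

\begin{proof}
The value $\mu[2413]=-3$ is immediate from the definition, so assume that some block is not $1$. By Lemma~\ref{lem:table}, a pair other than $(1,1)$ at which $\wh G$ or $\wh H$ is non-zero determines $\theta$. Thus each of the six sums has at most one non-zero summand, except where~\eqref{eq:rho} applies. We first add up the terms other than $T$. Up to rotation there are five cases.

\smallskip\noindent\textbf{Case 1: $B=C=D=1$.}
Here $\Omega=\mu[A]$ and $S_1=S_1^*=0$, while $S_2=S_2^*=-\mu[A]$ by~\eqref{eq:rho}. Also $S_3=\iv{A=21}$ and $S_3^*=\iv{A=312}$. The total is $2$ if $A=21$, is $0$ if $A=312$, and is $-\mu[A]$ otherwise.

\smallskip\noindent\textbf{Case 2: only $B$ and $D$ equal $1$.}
Here $S_1=S_1^*=0$, and $\Omega+S_2=0$ by~\eqref{eq:rho}. If $S_3\ne0$, then $|C|\ge|A|$ and the last summand of $C$ is $21$. If $S_2^*\ne0$, then $|C|\ge|A|$ and the last summand of $C$ is $1$. If $S_3^*\ne0$, then $|A|>|C|$. At most one term survives.

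\smallskip\noindent\textbf{Case 3: only $B$ and $C$ equal $1$.}
Here $S_1=0$, and by a half-turn we may assume $|A|\le|D|$.

Suppose that $A=D$. Then $\Omega=-\mu[A]$ and $S_2^*=S_3^*=0$. We have $S_2=\mu[A]$ if the last skew summand of $A$ is $1$, and $S_3=\mu[A]$ if the first is $1$. We have $S_1^*=\mu[A]$ if neither is $1$. Otherwise these terms vanish, so the total is $0$ or $\mu[A]$.

Suppose that $A\ne D$. Then $\Omega=S_3=S_3^*=0$. The term $S_2$ requires $D=A\ominus1$. The term $S_2^*$ requires $D=\phi\ominus1$ with $\phi\in\{A,A\oplus1\}$. The term $S_1^*$ requires $A=1^a\ominus Y$ and $D=Y\ominus1^b$, where $Y=\phi\ominus\dots\ominus\phi$. If two of the three are non-zero, then $A=Y$ and $D=Y\ominus1$. In that event $S_2=\mu[\phi]=-S_1^*$. At most one term survives.

\smallskip\noindent\textbf{Case 4: only $D$ equals $1$.}
Here $S_1^*=0$. The other terms can be non-zero only under the following conditions.
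\begin{center}
\begin{tabular}{ll}
$\Omega$:& $A=B=C$;\\
$S_1$:& $A=\theta^k_{a0}$, $B=\theta^l_{0b}$ and $C=\theta^{k+s}_{a0}$, with $s\in\{l-1,l\}$;\\
$S_2$:& $B=\theta\oplus1$ and $A,C\le\theta$;\\
$S_3$:& $\theta\in\{B,B\ominus1\}$, $A=\theta^k_{a0}$, and $C=A\oplus\theta$ or $C=A\ne\theta$;\\
$S_2^*$:& $C$ is sum-decomposable, and its summands begin with $A$ and end with $B$;\\
$S_3^*$:& $|A|>|C|$ and $|A|\ge|B|$.
\end{tabular}
\end{center}
In the second line the value is $S_1=(-1)^{a+b+l-s}\mu[\theta]$.

By comparing lengths, $S_3^*$ excludes all the other terms. The term $S_2$ can occur together only with $S_1$. This forces $A=C=\theta$, and then $S_1=\mu[\theta]=-S_2$. If $S_3\ne0$ with $\theta=B\ominus1$, then it is the only non-zero term. If $S_3\ne0$ with $\theta=B$, then $S_1=-S_3$ and $\Omega=0$, which leaves only $S_2^*$.

We may now assume that $S_2=S_3=S_3^*=0$. If $A=B=C$, then $\Omega=\mu[A]$. One of $S_2^*$ and $S_1$ equals $-\mu[A]$, according as $A$ is sum-decomposable or not, and the other vanishes. Finally, suppose that the three blocks are not all equal and that $S_1$ and $S_2^*$ are both non-zero. Then $b=0$ and $S_1=(-1)^{l-s}\mu[C]=-S_2^*$.

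\smallskip\noindent\textbf{Case 5: no block equals $1$.}
If $S_2\ne0$, then $|B|>|A|$, $|B|>|C|$ and $|B|\ge|D|$. This excludes $\Omega$. It excludes $S_3$ and $S_2^*$, which require $|C|>|B|$ and $|D|>|B|$ respectively. It also excludes $S_1^*$ and $S_3^*$, which require $|A|\ge|B|$. If $S_1\ne0$ as well, then $A=C=\theta$, so that $\wh G=-E_1$ and $\wh R=1$, and $S_1+S_2=0$. By rotation, we may now assume that $S_2=S_3=S_2^*=S_3^*=0$.

The term $S_1$ requires $A\le C$ and $D\le B$, and $S_1^*$ requires $B\le A$ and $C\le D$. So if two of $\Omega,S_1,S_1^*$ are non-zero, then all four blocks are equal. In that event $\Omega=-\mu[A]$ and $S_1,S_1^*\in\{0,\mu[A]\}$, and the total is $0$ or $\pm\mu[A]$.

Otherwise at most one term is non-zero, and up to rotation only $S_1$ needs attention. It equals
\[
(-1)^{a+b}\mu[\theta]\,\langle E_s-E_{s+1},\,E_{s'}-E_{s'+1}\rangle
\]
for some $s,s'\ge0$. The inner product is $2$ if $s=s'\ge1$, which is exactly~\eqref{eq:double}, and is $0$ or $\pm1$ in all other cases.

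\smallskip
It remains to include $T$. If $T\ne0$, then a longest block $X$ is strongly indecomposable, so we are not in the situation of~\eqref{eq:double}. Suppose that another term is non-zero. By Lemma~\ref{lem:table} and Fact~\ref{fact:sum}, all blocks other than $1$ then have the same core, and hence they all equal $X$. If there are $r=1,2,3,4$ of them, the cases above give the totals $-\mu[X]$, $0$, $0$, $\mu[X]$ respectively. Adding $T=(-1)^{r-1}\mu[X]$ gives $0$ or $\pm\mu[X]$.
\end{proof}

Define $\Delta(\theta)=2413[\theta,\theta\oplus\theta,\theta\oplus\theta,\theta]$, and let $\tau_0=2413$ and $\tau_{t+1}=\Delta(\tau_t)$.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By symmetry we may assume that $2413\in\cC$. Then $\tau_t\in\cC$ has length $4\cdot6^t$, and $\mu[\tau_t]=-3\cdot2^t$ by Proposition~\ref{prop:double}. This proves the lower bound.

For the upper bound, let $g(n)=3\cdot2^{\lfloor\log_6(n/4)\rfloor}$ for $n\ge4$, and $g(n)=1$ for $n\le3$. This function is non-decreasing, and $2g(n)\le g(6n)$. Every $\pi\in\cC$ of length at least two is a sum, a skew sum, or a symmetry of an inflation of $2413$. In~\eqref{eq:double} we have $|\pi|\ge6|\theta|$. So Fact~\ref{fact:sum} and Proposition~\ref{prop:double} give $|\mu[\pi]|\le g(|\pi|)$ by induction.
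\end{proof}

In this range we can drop the assumption of substitution closure.

\begin{corollary}\label{cor:sub}
Let $\cC$ be any class with no simple permutation of length five or more. Then $\mu[\pi]$ is unbounded on $\cC$ if and only if some symmetry of $\cC$ contains every $\tau_t$.
\end{corollary}

\begin{proof}
Sufficiency is clear. The induction just used shows that if $\pi\in\cC$ and $|\mu[\pi]|>3\cdot2^{t-1}$, then $\pi\ge\Delta_1(\Delta_2(\cdots\Delta_t(1)\cdots))$, where each $\Delta_j$ is the image of the operation $\Delta$ under a symmetry. These operations preserve containment and satisfy $\theta\le\Delta_j(\theta)$, so any of them may be deleted from the composition. If $\mu[\pi]$ is unbounded, then one of them can therefore be iterated indefinitely within $\cC$. Since $\tau_t\le\Delta^{t+1}(1)$, the result follows.
\end{proof}

\section{Inflations of parallel alternations}\label{sec:alt}

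In this section the variables may be empty. Let $m=2k\ge4$, and let $\pi(\beta)$ be the inflation of $\nu_k$ in which the point of \emph{value} $i$ is replaced by $\beta_i$. Block $i$ is a \emph{left} block if $i$ is even, and a \emph{right} block if $i$ is odd. For $i<j$, block $j$ lies north-west of block $i$ if $i$ is right and $j$ is left, and north-east of it otherwise. We fix non-empty blocks $\alpha_1,\dots,\alpha_m$, and put $\pi=\pi(\alpha)$ and $n=|\pi|$. All transforms are evaluated at $\alpha$.

\subsection{Words and a recursion}

A \emph{word} is a sequence of sum-indecomposable permutations, called \emph{letters}, each marked left or right. It represents the permutation obtained by placing the letters according to the rule just given for blocks. A \emph{run} is a maximal set of consecutive letters with the same mark, and we identify it with their direct sum. Let $w$ be the word with runs $\alpha_1,\dots,\alpha_m$, the first of which is marked right.

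A word $v$ \emph{fits} $\beta$ if $v=v_1\cdots v_m$, where the letters of each $v_i$ have the mark of block $i$ and their sum is contained in $\beta_i$. We put $e_v(\beta)=\iv{v\text{ fits }\beta}$. Thus $\lambda\le\pi(\beta)$ exactly when some word for $\lambda$ fits $\beta$.

A word for a sum-indecomposable $\theta$ is either a single letter, or begins with a right letter and ends with a left letter. In the second case we call the word, and the corresponding copy of $\theta$, \emph{spread}. If $\theta$ is strongly indecomposable, then it has at most one spread word, because the runs must be its blocks. If $\theta$ is skew-decomposable, then it has one spread word for each expression $\theta=X\ominus Y$, consisting of the right run $Y$ followed by the left run $X$.

In a word for $\theta^j_{ab}$ at most one copy of $\theta$ is spread. Only left letters precede such a copy, and only right letters follow it. For a spread word $u$, let $u_{ab}$ be $u$ preceded by $a$ left letters $1$ and followed by $b$ right letters $1$.

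We say that a function $F$ is \emph{computed by chains} if its value is determined by the following kind of procedure. For $i=1,\dots,m$ in turn, choose a chain $\epsilon=\gamma_0<\gamma_1<\cdots$, which may depend on the earlier answers, and ask for the largest $j$ with $\gamma_j\le\beta_i$.

\begin{lemma}\label{lem:chain}
Let $F$ be computed by chains, and give the answer $j$ at step $i$ the weight $\iv{\alpha_i=\gamma_j}-\iv{\alpha_i=\gamma_{j+1}}$, omitting the second term if the chain ends at $\gamma_j$. Then $\wh F$ is the sum, over all sequences of answers, of the value of $F$ times the product of the weights. In particular, $|\wh F|\le2^m\max_{\beta\le\alpha}|F(\beta)|$, and $\wh F=0$ unless each $\alpha_i$ belongs to a chain that can be used at step $i$.
\end{lemma}

\begin{proof}
A sequence of answers has indicator $\prod_i(\iv{\gamma_j\le\beta_i}-\iv{\gamma_{j+1}\le\beta_i})$, where $j$ and the chain depend on $i$. Now apply~\eqref{eq:delta}. At each step at most two answers have non-zero weight.
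\end{proof}

The first part of the next lemma is a variant of the cancellation behind Bj\"orner's formula for subword order~\cite{Bjorner}.

\begin{lemma}\label{lem:greedy}
Let $v$ be a word.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\wh{e_v}=\iv{v=w}$.
\item Let $i$ be even, let $\theta$ contain every run of $v$, and suppose that $v$ has more than $n-|\alpha_i|$ points. The transform of $\iv{\theta\le\beta_i}\,e_v$ is $1$ if $\alpha_i=\theta$ and $v$ is obtained from $w$ by replacing its $i$-th run by a non-empty left run. Otherwise it is $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can decide whether $v$ fits by letting each block in turn absorb as many letters as possible. This is a computation by chains. If there is a next letter and it has the mark of the current block, the chain consists of the initial parts of what remains of its run. If not, the chain is just $\epsilon$, and the only answer has weight $0$.

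So in a successful sequence of answers with non-zero weight, each block must finish a run. It then has weight $1$ if it equals that run, and weight $0$ otherwise. This proves (i).

For (ii), use the chain $\epsilon<\theta$ at step $i$. The relevant answer has weight $\iv{\alpha_i=\theta}$, and block $i$ then absorbs either the whole of the next run or nothing. If it absorbs nothing, the other blocks are too small to absorb $v$. Otherwise the argument for (i) applies to all the other blocks.
\end{proof}

Put $W_\theta=\sum_{a,b}(-1)^{a+b}K^{ab}_\theta$. This is essentially the weight function of Brignall and Marchant~\cite{BM}. By~\eqref{eq:split} it vanishes on sum-decomposable permutations. By Fact~\ref{fact:sum}, every $\sigma$ satisfies
\begin{equation}\label{eq:basic}
\iv{\sigma=1}=Z(\sigma)+\sum_\theta\mu[\theta]W_\theta(\sigma),\qquad\text{where } Z(\sigma)=\iv{1\le\sigma}-\iv{12\le\sigma}.
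\end{equation}
We regard all these functions as functions of $\beta$ by setting $\sigma=\pi(\beta)$.

Let $\Theta$ be the set of sum-indecomposable $\theta\ne1$ with $\theta\le\pi$ and $\mu[\theta]\ne0$ that are skew-decomposable or are contained in some $\alpha_i$. Let $N=-m$ if every $\alpha_i$ is $1$, let $N=-\mu[\alpha_i]$ if $\alpha_i$ is the only block different from $1$, and let $N=0$ otherwise.

\begin{proposition}\label{prop:rec}
We have $\displaystyle\mu[\pi]=N-\wh Z-\sum_{\theta\in\Theta}\mu[\theta]\,\wh{W_\theta}$.
\end{proposition}

\begin{proof}
We transform~\eqref{eq:basic}. Since $\mu[\epsilon,\alpha_j]=-\iv{\alpha_j=1}$ and $m$ is even, the left side becomes $N$. Suppose that $\theta\le\pi$ is strongly indecomposable and is contained in no block. It has a unique spread word $u$, and $K^{ab}_\theta=e_{u_{ab}}$ for all $\beta\le\alpha$. The word $w$ is itself spread, so Lemma~\ref{lem:greedy}(i) gives $\wh{W_\theta}=\iv{\theta=\pi}$.
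\end{proof}

\subsection{The polynomial upper bound}

We first restrict the terms that can appear in Proposition~\ref{prop:rec}. If $\theta$ is strongly indecomposable, a \emph{piece} of $\theta$ is any pattern of $\theta$. If $\theta$ has finest skew decomposition $\theta_1\ominus\dots\ominus\theta_\ell$ with $\ell\ge2$, a \emph{piece} is a skew sum of consecutive $\theta_j$, or a sum of consecutive summands of $\theta_1$ or of $\theta_\ell$.

\begin{lemma}\label{lem:pieces}
Let $\theta\in\Theta$. Then $|\wh{W_\theta}|\le4^{m+1}n/|\theta|$. If $\wh{W_\theta}\ne0$, then every $\alpha_i$ is $1$, a piece of $\theta$, or a sum-power of $\theta$.
\end{lemma}

\begin{proof}
Fix $a$, $b$ and a set $I$ of indices. Let $F$ equal $K^{ab}$ when $I$ is the set of indices of the non-empty $\beta_i$, and let $F=0$ otherwise. There are $4\cdot2^m$ such functions, each at most $n/|\theta|$. By Lemma~\ref{lem:chain}, it is enough to compute $F$ by chains whose non-empty members are of the stated kinds.

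Let $a_i=a$ if no block indexed by $I$ lies south-west of block $i$, and $a_i=0$ otherwise. Define $b_i$ from $b$ in the same way, using the north-east. Put
\[
c_i=K^{a_ib_i}(\beta_i),\qquad h_p=\sum_{i\le p,\ i\text{ even}}c_i+\sum_{i>p,\ i\text{ odd}}c_i,\qquad h=\max_{0\le p\le m}h_p.
\]
Then $h$ is the number of $j\ge1$ such that $\theta^j_{ab}$ occurs with no spread copy of $\theta$.

Now consider an occurrence of $\theta^j_{ab}$ with a spread copy that starts in block $p$ and ends in block $q$. Then $j$ is at most
\[
1+h_{p-1}-\sum_{p\le i\le q,\ i\text{ odd}}c_i\;=\;1+h_q-\sum_{p\le i\le q,\ i\text{ even}}c_i.
\]
So $K^{ab}$ is $h$ or $h+1$. It is $h+1$ exactly when there is a spread copy with $c_p=\dots=c_q=0$ and $h_q=h$ that comes after a non-empty left block if $a=1$, and before a non-empty right block if $b=1$. The last two conditions confine the copy to a range of blocks that depends only on $a$, $b$ and $I$.

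It therefore suffices to find every $c_i$, and to search this range in order for a spread copy, starting afresh after each block with $c_i>0$. If $\theta$ is strongly indecomposable, we search greedily for its spread word, if it has one. If $\theta=\theta_1\ominus\dots\ominus\theta_\ell$, we use the fact that a skew sum of two or more of the $\theta_j$ cannot be divided between blocks on the same side, and proceed as follows.
\begin{itemize}
\item A right block greedily absorbs the remaining summands of $\theta_\ell$. It is also tested for each $\theta_j\ominus\dots\ominus\theta_\ell$.
\item A left block is tested for each $\theta_1\ominus\dots\ominus\theta_j$. Once $\theta_2\ominus\dots\ominus\theta_\ell$ has been found on the right, it also greedily absorbs the remaining summands of $\theta_1$.
\end{itemize}
In every case the permutations tested in block $i$ form a chain of pieces of $\theta$. We extend this chain downwards by $\epsilon<1$, which checks whether $\beta_i$ is empty, and upwards by $\theta^1_{a_ib_i}<\theta^2_{a_ib_i}<\cdots$, which finds $c_i$.
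\end{proof}

A recursion that multiplied the value for one very large block by two would give exponential growth. The next lemma rules this out.

\begin{lemma}\label{lem:big}
If $\alpha_i$ contains a strongly indecomposable permutation with more than $n/2$ points, then $|\mu[\pi]|\le|\mu[\alpha_i]|$.
\end{lemma}

\begin{proof}
A half-turn fixes $\nu_k$ and exchanges left with right, so we may assume that $i$ is even. The function $Z$ is computed by the chains $\epsilon<1<12$, and so $\wh Z=0$.

Let $\theta\in\Theta$ have $\wh{W_\theta}\ne0$. By Lemma~\ref{lem:pieces}, $\alpha_i$ is contained in a sum-power of $\theta$. Hence the core of $\theta$ has more than $n/2$ points. It follows that $K^{ab}\le1$, and that every copy of $\theta$ meets block $i$.

At most one spread word $u$ for $\theta$ fits $\alpha$. We already know this if $\theta$ is strongly indecomposable. If a spread copy has runs $X$ and $Y$ with $\theta=X\ominus Y$, then the core lies within a single block. This must be block $i$, so the core lies in $X$. As $\theta$ is a skew-power with only one copy of its base, we must have $Y=1$.

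Let $J^{ab}$ indicate that $\theta^1_{ab}$ occurs with its copy of $\theta$ inside block $i$. If $u_{ab}$ fits $\beta$, then the corner points of $\theta^1_{ab}$ are available outside block $i$, and so $J^{ab}=\iv{\theta\le\beta_i}$. Thus
\[
K^{ab}=J^{ab}+e_{u_{ab}}-\iv{\theta\le\beta_i}\,e_{u_{ab}},
\]
where the last two terms are absent if there is no word $u$. Block $1$ lies south-east of block $i$, so $J^{ab}$ does not depend on $\beta_1$, and its transform is zero. We have $u_{ab}\ne w$, since $\pi\notin\Theta$. Lemma~\ref{lem:greedy} now shows that only $a=b=0$ can contribute, and that $\theta=\alpha_i$ and $\wh{W_\theta}=-1$.

In Proposition~\ref{prop:rec}, the sum over $\Theta$ is therefore $0$ or $-\mu[\alpha_i]$. The same is true of $N$, and $\mu[\pi]$ is their difference.
\end{proof}

\begin{theorem}\label{thm:poly}
Let $m_0\ge4$ and $d=3m_0+13$. Suppose that every simple pattern of $\pi$ with at least four points is a symmetry of some $\nu_k$ with $2k\le m_0$. Then $|\mu[\pi]|\le|\pi|^d$.
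\end{theorem}

\begin{proof}
We use induction on $n=|\pi|$. By Fact~\ref{fact:sum} and symmetry, we may assume that $\pi=\pi(\alpha)$ as above, with $m\le m_0$. Smith~\cite{Smith} showed that $\mu[\nu_k]=-\binom{k+1}2$, so we may assume that some block is not $1$. By Lemma~\ref{lem:big}, we may also assume that every strongly indecomposable pattern of a block has at most $n/2$ points. Passing to cores, the inductive hypothesis gives $|N|\le(n/2)^d$. Lemma~\ref{lem:chain} gives $|\wh Z|\le2^m$.

Let $\theta\in\Theta$ have $\wh{W_\theta}\ne0$. Its core is contained in a block, and so has length $c\le n/2$. By induction, $|\mu[\theta]|\le c^d$.

We now count these $\theta$. Call a permutation a \emph{seed} if it is one of the $\alpha_i$, or is the base of a decomposable $\alpha_i$. There are at most $2m$ seeds. We claim that $\theta$ is obtained from a seed by taking at most two sum-powers or skew-powers.

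If $\theta$ is strongly indecomposable, then it is contained in a block. By Lemma~\ref{lem:pieces} that block is a sum-power of $\theta$, so $\theta$ is a seed. If $\theta$ is skew-decomposable, choose a block $\alpha_i\ne1$. If $\alpha_i$ is a sum-power of $\theta$, as it must be when $\theta=21$, then again $\theta$ is a seed. Otherwise $\theta$ is a skew-power of some $\psi$, and $\alpha_i$ is a piece of $\theta$. Then either $\alpha_i$ is a skew-power of $\psi$, so that $\psi$ is a seed, or $\alpha_i$ and $\psi$ are sum-powers of a common seed. This proves the claim.

A seed whose core has length $c$ gives rise in this way to at most $(8n/c)^2$ permutations of length at most $n$. By Lemma~\ref{lem:pieces}, their total contribution has absolute value at most
\[
\Bigl(\frac{8n}c\Bigr)^2\cdot\frac{4^{m+1}n}c\cdot c^d\le2^{11}4^m\Bigl(\frac n2\Bigr)^d.
\]
Proposition~\ref{prop:rec} now gives
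\[
|\mu[\pi]|\le\bigl(1+2^m+2^{12}m4^m\bigr)\Bigl(\frac n2\Bigr)^d\le2^{3m+13}\Bigl(\frac n2\Bigr)^d\le n^d.\qedhere
\]
\end{proof}

\section{The growth of the M\"obius function}\label{sec:growth}

We need three families with exponential growth. The first is that of Theorem~\ref{thm:catalan}.

\begin{proof}[Proof of Theorem~\ref{thm:catalan}]
We apply Proposition~\ref{prop:rec} with $\alpha_1=\alpha_m=1$ and all other blocks equal to $21$. Since $\mu[\epsilon,21]=0$, only those $\beta$ with $\beta_2,\dots,\beta_{m-1}\in\{1,21\}$ enter a transform. For these $Z=0$, and we also have $N=0$.

Let $\theta\in\Theta$ with $\theta\ne21$. Then $\theta$ is skew-decomposable and is contained in no block. If two of its spread words fit $\alpha$, then one of them has a skew-decomposable left run. This run lies in a single block, so it is $21$. But then $\theta=1\ominus1\ominus Y$ with $Y$ non-empty, and $\mu[\theta]=0$. So only one spread word $u$ fits, and $K^{ab}_\theta=e_{u_{ab}}$. By Lemma~\ref{lem:greedy}(i), $\wh{W_\theta}=0$. As $\mu[21]=-1$, we are left with
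\[
\mu[\pi]=\wh{W_{21}}.
\]

If $\beta_1$ or $\beta_m$ is empty, then $\pi(\beta)$ is sum-decomposable and $W_{21}=0$. So we may take $\beta_1=\beta_m=1$. Each of the other blocks contributes a sign, which is $+1$ for $21$ and $-1$ for $1$. In an occurrence of a sum-power of $21$ with $a=1$, the copies of $21$ avoid blocks $1$ and $2$, and the first point can be taken in block $2$. Hence $K^{1b}$ does not depend on $\beta_2$, and contributes nothing. The same holds for $K^{a1}$, by symmetry.

To evaluate $K^{00}$, let $l_i=\iv{\beta_{2i}=21}$ and $r_i=\iv{\beta_{2i-1}=21}$. Blocks $2j-1$ and $2j$ always provide a spread copy of $21$, and so
\[
K^{00}=1+\max_{1\le j\le k}\Bigl(\sum_{i<j}l_i+\sum_{i>j}r_i\Bigr)=1+\sum_{i=2}^kr_i+\max_{1\le j\le k}\sum_{i<j}(l_i-r_{i+1}).
\]
Only the last term depends on $l_1$, so only that term contributes. It is the maximum height of a walk from $0$ with $s=k-1$ steps, where the steps $-1,0,1$ have weights $-1,2,-1$.

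The walks that end at height $y$ have total weight $(-1)^y\binom{2s}{s+y}$, the coefficient of $z^y$ in $(2-z-z^{-1})^s$. So the walks that end at height at least $h\ge1$ have total weight
\[
t(h)=(-1)^h\binom{2s-1}{s+h-1}.
\]
Reflection preserves weights. By the reflection principle, the walks that reach height $h$ have total weight $t(h)+t(h+1)$. Therefore
\[
\mu[\pi]=\sum_{h\ge1}\bigl(t(h)+t(h+1)\bigr)=-\binom{2s-2}{s-1}+\binom{2s-2}{s}=-\frac1s\binom{2s-2}{s-1}.\qedhere
\]
\end{proof}

The second family is Marchant's.

\begin{fact}[Marchant~\cite{Balloon}]\label{fact:balloon}
Let $\rho_1=25314$ and $\rho_{t+1}=25314[1,1,\rho_t,1,1]$. Then $\mu[\rho_t]=2^{t+1}$.
\end{fact}

The third family comes from $24153$. Up to symmetry, the next lemma is one case of a conjecture in~\cite[Chapter 6]{Thesis}, where it is noted that the wedge lemma of~\cite[Chapter 7]{Thesis} applies. We give a short proof along those lines.

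\begin{lemma}\label{lem:wedge}
Write $P[\beta]=24153[1,1,1,\beta,1]$. If $\beta=P[\gamma]$ for some non-empty $\gamma$, then $\mu[P[\beta]]=2\mu[\beta]$.
\end{lemma}

\begin{proof}
We regard $P$ as the set of four points $2,4,1\,|\,3$, where the bar marks the position of the block. For $Q\subseteq P$, let $Q[\beta']$ be the permutation formed by $Q$ and a non-empty block $\beta'$.

Fix a non-empty $Q$. An occurrence of $\lambda$ in $Q[\beta']$ places the $j$ highest points of $\lambda$ in the block, for some $j\ge0$. Call $j$ admissible if this is possible for some $\beta'$. The patterns formed by the $j$ highest points are nested, so only the least admissible $j$ matters. Let $\lambda_Q$ be the corresponding pattern, or $1$ if $j=0$. Then $\lambda\le Q[\beta']$ exactly when $\lambda_Q\le\beta'$. We transform $\sum_{1\le\lambda\le Q[\beta']}\mu[\lambda]=0$ in the non-empty variable $\beta'$, and obtain
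\[
\sum_{\lambda\,:\,\lambda_Q=\beta}\mu[\lambda]=0.
\]

Each such $\lambda$ is $Q'[\beta]$ for some $Q'\subseteq Q$. A proper interval of $\beta$ that includes its highest point lies within $\gamma$. So if $j<|\beta|$ is admissible for $Q'[\beta]$, then $|Q'|+4\le|Q|$. It follows that the sum is over all the distinct permutations $Q'[\beta]$ with $Q'\subseteq Q$, except that $\beta$ is omitted when $Q=P$.

We solve these equations in order of size, and give the values as multiples of $\mu[\beta]$. The two types of single point give $-1$ each. Two or three points on the left give $0$. The two types of pair with a point on each side give $1$ each. The triples $2,4\,|\,3$ and $4,1\,|\,3$ give $-1$ each, and $2,1\,|\,3$ gives $0$. The sum over all these non-empty proper subsets is $-2$, so $\mu[P[\beta]]=2\mu[\beta]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a), every $\pi\in\cC$ with $\mu[\pi]\ne0$ has core $1$, and so $M_\cC(n)=1$.

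Suppose that $\cC$ has a simple permutation of length five. Up to symmetry it is $25314$ or $24153$, and $\mu[24153]=6$ (see~\cite{Thesis}). By Fact~\ref{fact:balloon} or Lemma~\ref{lem:wedge}, $M_\cC(4t+1)\ge2^{t+1}$ for all $t\ge1$. This gives the bound in (c).

Now suppose that $\cC$ has no simple permutation of length five. By the first part of Fact~\ref{fact:ST}, it has none of odd length greater than one. By the second part, each of its simple permutations of length at least four is a symmetry of some $\nu_k$.

If there are infinitely many, then some symmetry of $\cC$ contains every $\nu_k$, and hence contains all the permutations of Theorem~\ref{thm:catalan}. So $M_\cC(4k-2)\ge2^{k-3}$ for all $k\ge2$, which again gives the bound in (c).

In the remaining case, (b), the upper bound is Theorem~\ref{thm:poly}. The class contains the substitution closure of $2413$ or of $3142$, and the lower bound follows from Theorem~\ref{thm:four}.
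\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:main} answers the question of Burstein, Jel\'inek, Jel\'inkov\'a and Steingr\'imsson for substitution-closed classes, and Corollary~\ref{cor:sub} answers it for all classes whose simple permutations have length at most four. We have not answered it for arbitrary classes. In case (c) we have proved only a lower bound, and in case (b) we know the exact order of growth only when $m=4$.

\begin{question}
What is the order of growth of $M_\cC(n)$ when $\cC$ is the smallest substitution-closed class containing $\nu_k$, for $k\ge3$?
\end{question}

Theorem~\ref{thm:catalan} also applies to classes that are not substitution-closed. Its permutations avoid $54321$, and their M\"obius values have order $2^{n/2}n^{-3/2}$. So $\mu[\pi]$ grows at least exponentially on the permutations that avoid $\sigma$, whenever $\sigma$ has a monotone subsequence of length five. By the Erd\H{o}s--Szekeres theorem, this covers all but finitely many $\sigma$. The smallest case that our constructions leave open is the following.

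\begin{question}
Does $M_\cC(n)$ grow at least exponentially when $\cC$ is the class of $321$-avoiding permutations?
\end{question}

\end{document}
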